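# Thermodynamic Properties of Ice: A Universal Transition Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We study energetic ice on any four-coordinated periodic lattice in dimension $d\ge2$, with any periodic proton arrangement as ground state and vertex energy $-\epsilon$. We prove that the model orders at low temperature and has no spontaneous order above $T_0=\epsilon/\ln2$. If the ground state has a net polarization, however small, the transition occurs exactly at $T_0$. The polarization then keeps its full ground-state value below $T_0$ and vanishes above it, and there is a latent heat. The proofs use no exact solution, planarity or reflection symmetry.

## 1. Introduction

The protons in ice can be arranged in exponentially many ways, and a small energy difference can make the crystal select one arrangement on cooling. Bhore et al. [1] simulated the simplest model of this, the F model of Rys [2], on square lattices of side at most 20. They reported evidence of a phase transition and proposed three dimensions as the next step. We treat every lattice and every periodic ground state.

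On the square lattice, Lieb [3] solved both the F model and Slater's KDP model [4]. Both have their transition at

$$T_0=\epsilon/\ln 2\qquad(k_B=1).$$

Probabilistic proofs for the square F model are now available [5], as are results on its loops [6]. They rely on a planar height function. In higher dimensions, Nagle [7] proved that the KDP model has a first-order transition at $T_0$, and Jaubert et al. [8] explained this point by an enlarged symmetry. The KDP ground state is special: it contains no directed cycle, so its ordered phase is frozen. On general graphs, Cai, Liu and Lu [9] proved that approximate counting is hard beyond the same threshold, which does not decide whether a given lattice orders.

We prove three statements.

1. Above $T_0$, no lattice has ferroelectric or antiferroelectric order (Theorem 1).
2. Every lattice orders at low temperature. If the ground state is polar, it orders at every $T<T_0$, with exactly the ground-state polarization (Theorem 2).
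3. Every polar ground state gives a latent heat at $T_0$ (Theorem 3).

To our knowledge, neither the general bound in the first statement nor the exact transition for general polar ground states was known.

The loop and cluster representations we use are standard [9, 10, 11]. Lemma 2 is a Lee–Yang lemma in the tradition of [12]. The main new step is to use it to control the geometry of an infinite loop (Lemma 3).

## 2. Ice Rules

A **lattice** is a connected graph $G$ in which every vertex has degree four. Multiple edges are allowed, but no edge joins a vertex to itself. The vertices lie in $\mathbb R^d$, $d\ge2$, and $\mathbb Z^d$ acts freely by translations with finitely many orbits. The square lattice and the oxygen networks of cubic and hexagonal ice are examples, after a linear change of coordinates.

We assign each edge periodically to a unit cell. A **box** is the set of edges in a cube of cells. Periodic boundaries of side $L$ give the torus $G_L$, with $N$ vertices.

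An **ice state** puts an arrow on each edge so that two arrows enter and two leave each vertex.

## 3. Energetic Ice

Fix a periodic ice state $\omega_0$, the **ground state**. Write $s_e=+1$ if the arrow on $e$ agrees with $\omega_0$, and $s_e=-1$ otherwise. Number the edges at each vertex so that $1,3$ enter and $2,4$ leave in $\omega_0$. The ice rule becomes $s_1+s_3=s_2+s_4$.

A vertex is **aligned** if its four spins are equal. Aligned vertices have energy $-\epsilon<0$, and all others have energy zero. An ice state therefore has weight

$$c^{\#\{\text{aligned vertices}\}},\qquad c=e^{\epsilon/T}>1,$$

and $T_0$ corresponds to $c=2$.

A **limit state** is a subsequential limit, as $L\to\infty$, of the Boltzmann distributions on $G_L$. It is translation invariant. For a periodic function $g$ on the edges, the ergodic theorem gives the spatial average

$$m_g=\lim_{B}\frac1{|B|}\sum_{e\in B}g_es_e$$

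over growing boxes, almost surely and in $L^1$. Two cases matter most:

- The choice $g=1$ gives the **overlap** $m$ with the ground state.
- The choice $g_e=\mathbf r_e$, the displacement along $e$ in $\omega_0$, gives the **polarization** $\mathbf P$.

Let $\mathbf P_0$ be the mean of $\mathbf r_e$ over a cell. We call $\omega_0$ **polar** if $\mathbf P_0\neq0$.

The square F model is non-polar, and its $m$ is the staggered polarization. The KDP model is polar. For a polar example that is not frozen, direct the rows of the square lattice right, right, left, repeatedly, and let the columns alternate. Directing the zigzag chains of cubic ice in such patterns gives examples in three dimensions.

## 4. Loop Representation

### 4.1 Pairings

Let $c\le2$. A **pairing** splits the four edges at a vertex into two pairs. Give $12|34$ and $14|23$ weight $c/2$ each, and give $13|24$ weight $1-c/2$.

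A pairing is **compatible** with the arrows if each pair has one incoming and one outgoing arrow. Each allowed vertex has two compatible pairings. Their weights add up to $c$ if the vertex is aligned and to $1$ otherwise.

We obtain a joint law of arrows and pairings, in which the pairings split the edges into directed **strands**. On a torus these are closed loops, and two properties hold.

- **(A)** Given the pairings, the loops are directed by independent fair coins.
- **(B)** Given the arrows, the pairings are independent. If $c<2$, both compatible pairings at each vertex have positive probability.

For $c<2$, fix a limit state and add pairings to it according to (B). The resulting law $\nu$ is the limit of the joint laws on the tori. Its strands are finite loops or doubly infinite **lines**. Property (A) still holds for finite loops, because reversing a given finite loop is a local operation.

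### 4.2 Splicing

Where a finite loop meets another strand, switching to the other compatible pairing inserts the loop into that strand.

Suppose two strands are joined by a path whose edges all lie on other, finite loops. Walk along the path, and switch whenever the next edge is not yet on the first strand. At the end the two strands meet at a vertex. We call this **splicing**. It uses at most one switch per edge of the path.

### 4.3 Drift

Fix a real periodic function $g$. The map sending an edge to its successor on its strand is a bijection that commutes with translations. Hence, starting from a uniformly chosen edge of one cell, the sequence of values $g_es_e$ along the strand is stationary. By Birkhoff's theorem, its forward and backward averages converge to the same limit. We call this limit the **drift** of the strand.

Almost surely,

$$\text{if every line has zero drift, then } m_g=0. \tag{1}$$

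To see this, first consider the loops of length at most $K$. By (A), their contribution to the sum over a box $B$ has mean zero and variance $O(|B|)$, so they contribute nothing to $m_g$. The density of edges on longer finite loops tends to zero as $K\to\infty$.

On the lines, replace $g_es_e$ by its average over the next $K$ edges. This changes the sum over $B$ only by a boundary term. As $K\to\infty$ these averages converge boundedly to the drift, which proves (1).

## 5. Symmetry Analysis

**Lemma 1.** *Let $1<c<2$. Almost surely, if there are at least two lines, then every line has zero drift.*

*Proof.* Leave a vertex $v$ along each of its edges and follow the pairings. Call $v$ **open** if none of these four rays returns to $v$. Equivalently, two distinct lines meet at $v$. Each ray then has a drift, namely the average of $g_es_e$ along it.

By (B), any incoming ray is joined to any outgoing ray with positive conditional probability. The past and future of a line have the same drift. So, almost surely, the four rays at an open vertex have equal drifts.

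On the torus, follow the pairings from $v$ along edge $1$ until the first return to $v$, and reverse all arrows on this trail. This preserves the ice rule. It is an involution on the data consisting of the arrows and the pairings away from $v$, and it changes their weight by a factor of at most $c$.

Take a joint subsequential limit of these data and their image. The law of the image is at most $c$ times the original law, so the equality of drifts holds for both. If $v$ is open, exactly two of its rays have been reversed. Their common drift $D$ therefore satisfies $D=-D$. Thus both lines at an open vertex have zero drift.

Suppose now that, with positive probability, a line $\ell$ has nonzero drift and another line exists. Every edge of a shortest path from $\ell$ to another line lies on a finite loop. Splicing along this path creates an open vertex without changing the drift of $\ell$. There are only countably many finite sets of switches, so by (B) the outcome has positive probability. This is a contradiction. ∎

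This argument says nothing about a single line that fills a positive fraction of space. To handle that case we introduce defects.

## 6. Defects and Conjugate Fields

Give the two halves of each edge separate spins, keeping the ice rule at the vertices. Unequal spins represent a bond carrying zero or two protons. Weight the spins of the first and second half, ordered along $\omega_0$, by the entries of

$$M_e=H_e\exp\begin{pmatrix}0&y_e\\x_e&0\end{pmatrix}H_e,\qquad H_e=\begin{pmatrix}e^{h_e/2}&0\\0&e^{-h_e/2}\end{pmatrix}.$$

Rows and columns are indexed by $+,-$. The field $h_e$ is real, and $x_e,y_e$ are complex. When all three vanish, we recover the original model.

If we traverse the edge backwards and measure spins relative to the direction of travel, the only change in $M_e$ is $h_e\to-h_e$.

**Lemma 2.** *Let $1<c\le2$, and prescribe the pairings, of positive weight, at any set of vertices of $G_L$. The partition function is nonzero whenever all $x_e$ and $y_e$ have positive real part.*

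*Proof.* Attach to each half-edge a variable $z$ recording that it points into its vertex. A vertex has generating polynomial

$$q(z)=c(z_1z_3+z_2z_4)+(z_1+z_3)(z_2+z_4).$$

The eigenvalues of this quadratic form are proportional to $c+2,\ c-2,\ -c,\ -c$, so exactly one is positive.

Suppose $q(a+ib)=0$ with all $a_j>0$. Then $q(a)=q(b)$, and $b$ is $q$-orthogonal to $a$. Since $q(a)>0$, orthogonality forces $q(b)\le0$, a contradiction. So $q$ has no zero when all variables lie in the open right half-plane.

The same holds for a prescribed pairing, whose polynomial is a multiple of $(z_i+z_j)(z_k+z_l)$. The fields $h_e$ only rescale the variables by positive constants.

Start from the product over vertices and join the half-edges one edge at a time. With the other variables fixed in the right half-plane, joining an edge performs the replacement

$$a_{00}+a_{10}z+a_{01}z'+a_{11}zz'\ \longmapsto\ (a_{10}+a_{01})\cosh\lambda+(ya_{00}+xa_{11})\frac{\sinh\lambda}{\lambda}, \tag{2}$$

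where $\lambda^2=xy$. It suffices to show that the result is nonzero.

Set $z=z'=t$ on the left. This polynomial has no zero with $\operatorname{Re}t>0$. It therefore factors as $(\alpha_1+\beta_1t)(\alpha_2+\beta_2t)$, with neither factor identically zero and $\operatorname{Re}(\alpha_j\bar\beta_j)\ge0$.

Solve $\dot\alpha=x\beta$, $\dot\beta=y\alpha$ for unit time, starting from $(\alpha_2,\beta_2)$. Along the solution, the derivative of $\operatorname{Re}(\alpha\bar\beta)$ is

$$|\beta|^2\operatorname{Re}x+|\alpha|^2\operatorname{Re}y>0.$$

Hence $\operatorname{Re}(\alpha/\beta)>0$ at time one. The right side of (2) equals $\alpha_1\beta+\beta_1\alpha=\beta(\alpha_1+\beta_1\alpha/\beta)$, which is nonzero. ∎

By Hurwitz's theorem, a locally uniform limit of zero-free functions on a connected open set is zero-free or identically zero. We may therefore set $x_e=y_e=0$ on some edges. We may also pin one such edge to $+1$, by dividing by $e^{h_e}$ and letting $h_e\to\infty$. The result is an entire function of the remaining defect variables and is positive at the origin. So the conclusion of Lemma 2 survives both operations.

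## 7. A Single Line

**Lemma 3.** *Let $1<c<2$. Almost surely, if there is exactly one line, then its drift is zero.*

The idea is to find two distant boxes that the line visits in either order with equal probability. Drift would then let us produce a zero forbidden by Lemma 2.

*Proof.* Suppose otherwise. By arrow reversal symmetry, there is an edge $e_*$ such that the following event has positive probability: $s_{e_*}=+1$, there is exactly one line, it contains $e_*$, and its drift is nonzero.

By translation invariance the line has positive density. Choose $\rho>0$ and $D\ne0$ such that $(\rho,D)$ is in the support of the law of its density and drift on this event.

**Step 1: Choosing two boxes.** For every $\delta>0$ we will find:

- a torus $G_L$;
- an event $\mathcal C$ prescribing $s_{e_*}=+1$ and some pairings;
- disjoint boxes $B_1,B_2$, each with $n\ge1/\delta$ edges, neither containing $e_*$.

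Let $\gamma_*$ be the loop through $e_*$, followed from $e_*$. Given $\mathcal C$, the following will hold with probability at least $1-\delta$.

(a) The loop $\gamma_*$ visits all its edges in one box before all its edges in the other.

(b) It has $(\rho\pm\delta)n$ edges in each box. For every $k$, the sum of $g_es_e$ over its first $k$ edges in $B_1$ is $kD\pm\delta n$.

(c) The other loops satisfy $\sum_{\gamma\ne\gamma_*}|\gamma\cap(B_1\cup B_2)|^2\le\delta n^2$.

Moreover, each order in (a) will have conditional probability $\frac12\pm\delta$.

We first work under $\nu$, with an accuracy $\eta\ll\delta$. Given $s_{e_*}=+1$, the density and drift of the line through $e_*$ are functions of the pairings. Martingale convergence gives an event $\mathcal C$, prescribing $s_{e_*}=+1$ and finitely many pairings, with the following property. Given $\mathcal C$, with probability at least $1-\eta$, there is exactly one line, it contains $e_*$, and its density and drift are within $\eta$ of $(\rho,D)$.

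Now fix $\mathcal C$. On the event of a single line, a large box $B$ satisfies three estimates with high probability.

- The ergodic theorem gives the number of edges of the line in $B$.
- The partial sums of $g_es_e$ along these edges are uniformly close to their length times the drift. Indeed, replace each term by the average over the next $K$ edges. The line enters $B$ at most $O(|\partial B|)$ times, so every partial sum changes by $O(K|\partial B|)$. For large $K$, these averages are close to the drift on all but a small fraction of the edges.
- For large $K$, all but a small fraction of the remaining edges lie on loops of length at most $K$. This gives the estimate needed for (c).

Choose $B$ so large that these estimates fail, at accuracy $\eta$, with probability less than $\eta\,\nu(\mathcal C)$. By translation invariance, the same bound holds for every translate $B(u)$, $u\in\mathbb Z^d$.

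Enlarge $B(u)$ by one layer of cells, and let $I(u)$ be the shortest stretch of the line containing all its edges in the enlarged box. The law of the length of $I(u)$ does not depend on $u$. So there is an $R$ such that, for $|u|\ge R$, the sets $\{e_*\}$, $I(u)$ and $I(-u)$ are nonempty and disjoint with conditional probability $1-O(\eta)$.

Close the line through infinity. Let $p(u)$ be the probability, given $\mathcal C$, that these three sets are disjoint and occur in the stated cyclic order. Then

$$p(u)+p(-u)=1-O(\eta).$$

If $u'$ is a neighbour of $u$, with both outside the ball of radius $R$, then $|p(u)-p(u')|=O(\eta)$. The reason is that the visits to $B(\pm u')$ belong to both $I(\pm u)$ and $I(\pm u')$.

Since $d\ge2$, we can move $u$ to $-u$ by unit steps outside this ball. Somewhere along the way, $p(u)=\frac12+O(\eta)$. Take $B_1=B(u)$ and $B_2=B(-u)$ there.

Finally, choose $K'$ so large that, with conditional probability $1-O(\eta)$, every edge of these boxes lies on a loop of length at most $K'$ or within $K'$ steps of $e_*$ along the line. On this event, properties (a)–(c) and the order of the visits are determined in a fixed finite region. They therefore transfer to $G_L$ for large $L$ in our subsequence.

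**Step 2: A function without zeros.** Fix $h\in\mathbb R$. On the edges of $B_j$, put

$$x_e=\frac{x_j}{\rho n},\qquad y_e=\frac{y_j}{\rho n}.$$

Put $h_e=hg_e/(\rho Dn)$ on $B_1$. All other fields are zero.

Impose $\mathcal C$, and divide the partition function by its value without fields. Expanding in pairings expresses this ratio as

$$F_\delta=\mathbb E\Big[\tau_*\prod_{\gamma\ne\gamma_*}\tau_\gamma\ \Big|\ \mathcal C\Big].$$

Here $\tau_\gamma$ is half the trace of the ordered product of the edge matrices along $\gamma$. The factor $\tau_*$ is the $(+,+)$ entry of the product along $\gamma_*$, starting at $e_*$. In these products, $h_e$ is replaced by $s_eh_e$, as in Section 6.

By Lemma 2 and the remarks after it, $F_\delta\ne0$ when $x_1,y_1,x_2,y_2$ have positive real parts.

Only $2n$ matrices differ from the identity, each by $O(1/n)$. The integrand is therefore bounded, locally uniformly in the parameters.

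The first-order terms of the matrices are traceless, so

$$\tau_\gamma=1+O\big(|\gamma\cap(B_1\cup B_2)|^2/n^2\big).$$

By (c), the product of these factors tends to $1$ as $\delta\to0$.

By (b), the product along $\gamma_*$ over $B_j$ tends to $e^{Q_j}$, where

$$Q_1=\begin{pmatrix}h&y_1\\x_1&-h\end{pmatrix},\qquad Q_2=\begin{pmatrix}0&y_2\\x_2&0\end{pmatrix}.$$

Indeed, up to $O(1/n)$, this product solves a linear differential equation with bounded coefficients. Property (b) says that the integrals of the coefficients converge uniformly to those of $Q_j$, and Grönwall's inequality applies.

Using (a), we conclude that $F_\delta$ converges locally uniformly to

$$\Phi=\tfrac12\big(e^{Q_1}e^{Q_2}+e^{Q_2}e^{Q_1}\big)_{++}.$$

At $x_j=y_j=0$ this equals $e^h$. By Hurwitz's theorem, $\Phi$ is nonzero whenever $h$ is real and the other four variables have positive real parts.

**Step 3: The contradiction.** Take $y_j=\bar x_j$. Both $Q_j$ are then Hermitian, and

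$$\Phi=\operatorname{Re}\,(e^{Q_1}e^{Q_2})_{++}.$$

This real function does not vanish on the connected set $h\in\mathbb R$, $\operatorname{Re}x_j>0$, and it tends to $1$ at the origin. It is therefore nonnegative on the closure of that set.

However, at $h=-t/\sqrt2$, $x_1=-it/\sqrt2$ and $x_2=it$, direct multiplication gives

$$\Phi=\cosh^2t-\frac{\sinh t\cosh t+\sinh^2t}{\sqrt2}.$$

This is negative for large $t$. ∎

## 8. Results: High Temperature

**Theorem 1.** *Let $T>T_0$. For every lattice, ground state and periodic function $g$, every limit state has $m_g=0$ almost surely. In particular, $m=0$ and $\mathbf P=0$. Moreover, on the torus,*

$$\Big\langle\Big(\frac1N\sum_eg_es_e\Big)^2\Big\rangle\longrightarrow0\qquad(L\to\infty).$$

*Proof.* By Lemmas 1 and 3, every line has zero drift. Now apply (1).

For the last assertion, take a limit state along a subsequence realizing the limit superior. The average over the torus is the mean of the averages over all translates of a fixed box. By convexity, its second moment is at most that of one box average. Let $L\to\infty$, and then let the box grow. ∎

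## 9. Results: Low Temperature

Let $p_c$ be the site percolation threshold of $G$. It is less than one for periodic lattices with $d\ge2$.

**Theorem 2.** *Let $T<T_0$. The following hold almost surely in every limit state.*

1. *$\mathbf P=\pm\mathbf P_0$.*
2. *If $\omega_0$ is polar, then $|m|\ge|\mathbf P_0|/\max_e|\mathbf r_e|>0$.*
3. *For any $\omega_0$, we have $m\ne0$ whenever $c>2(1+p_c)/(1-p_c)$.*

*Proof.* Write $\delta_{ij}$ for the indicator of $s_i=s_j$, and $\delta_{1234}$ for the indicator of alignment. The vertex weight, including the ice rule, is

$$\delta_{12}\delta_{34}+\delta_{14}\delta_{23}+(c-2)\,\delta_{1234}. \tag{3}$$

Label each vertex by one of these terms, and call the third label **frozen**. The labels join the edges into **clusters**. A labelling has weight

$$(c-2)^{\#\text{frozen}}\,2^{\#\text{clusters}},$$

and the clusters receive independent fair spins.

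Replacing a frozen label by another label adds at most one cluster. Given all other labels, a vertex is therefore frozen with probability at least $(c-2)/(c+2)$. Pass to a joint subsequential limit of spins and labels.

We use the following form of the Burton–Keane theorem [13]. A translation-invariant bond percolation on a connected periodic graph has at most one infinite cluster, provided that each bond, given all others, is open with probability bounded below.

To apply it, regard the edges of $G$ as nodes, with bonds $12,23,34,41$ at each vertex. Represent the first two labels by their two bonds. Represent a frozen label by a uniformly chosen set of at least three bonds. Opening a bond changes the weight by a factor bounded below, so the hypothesis holds.

There is thus at most one infinite cluster. Let $\theta$ be its density and $s_\infty$ its spin. If there is none, put $\theta=0$ and $s_\infty=1$. Finite clusters have independent fair spins, so they contribute nothing to spatial averages, as in Section 4.3. Hence $m=s_\infty\theta$.

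At each vertex, a cluster contains equally many incoming and outgoing edges of $\omega_0$. A finite cluster is therefore a union of directed cycles, and its displacements $\mathbf r_e$ sum to zero. Truncating the cluster size shows that the finite clusters contribute nothing to $\mathbf P_0$ either.

The infinite cluster must therefore carry all of $\mathbf P_0$. This gives $\mathbf P=s_\infty\mathbf P_0$ and $|\mathbf P_0|\le\theta\max_e|\mathbf r_e|$, which prove the first two statements.

For the third, the frozen vertices dominate independent site percolation with parameter $(c-2)/(c+2)>p_c$. Adjacent frozen vertices belong to the same cluster, so $\theta>0$. ∎

Theorems 1 and 2 give a phase transition on every lattice. **For every polar ground state, the transition temperature is exactly $\epsilon/\ln2$.**

For the square F model they also show that $\mathbf P$ vanishes on both sides of $T_0$. The order in that model is carried by $m$.

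### 9.1 Polarity cannot be dropped

In the square F model, choose the edge numbering so that the pairing $12|34$ follows the black faces of a checkerboard. Replace each vertex by a chain of $k$ vertices, with consecutive vertices joined by two oppositely directed edges. Attach edges $1,2$ at one end and edges $3,4$ at the other.

Across the chain, equal pairs of spins propagate by $\left(\begin{smallmatrix}c&1\\1&c\end{smallmatrix}\right)^k$, and unequal pairs propagate by the identity. Summing over the internal spins replaces (3) by

$$\frac{(c+1)^k-(c-1)^k}{2}\,\delta_{12}\delta_{34}+\delta_{14}\delta_{23}+\big((c-1)^k-1\big)\delta_{1234}.$$

Fix $c>2$. As $k\to\infty$, the first label has conditional probability tending to one. For large $k$, the other labels are dominated by subcritical bond percolation between the black faces. The spins on the original edges then have spatial average zero.

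An infinite cluster in the proof of Theorem 2 would contain a positive density of these edges and make that average nonzero. Hence $m=0$. So at every positive temperature, some non-polar model is disordered.

## 10. Results: Latent Heat

Cut an edge by giving its halves independent spins. This multiplies the partition function $Z$ by a factor between $1$ and $2$, since it adds at most one strand when $c\le2$ and at most one cluster when $c>2$. Thus $\ln Z$ is additive over boxes up to surface terms, and

$$f(c)=\lim_{L\to\infty}N^{-1}\ln Z$$

exists. It is convex in $\ln c$. Let $a_+$ and $a_-$ be its right and left derivatives in $\ln c$ at $c=2$. The **latent heat** per vertex is $\epsilon(a_+-a_-)$.

**Theorem 3.** *If $\omega_0$ is polar, then $a_+>a_-$.*

*Proof.* Choose a coordinate direction in which $\mathbf P_0$ is positive, reversing an axis if necessary. Draw the edges as straight segments. By the ice rule, $\omega_0$ has the same net flux $\varphi L^{d-1}$ through every perpendicular cross-section of $G_L$ that avoids the vertices. Here $\varphi>0$ is independent of $L$.

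Cut the set $S$ of edges crossing one such section, so that the torus becomes a slab. Let $Z^{\rm f}$ be the partition function with free spins on the cut half-edges, and let $Z^+$ be the one with all these spins equal to $+1$. Then

$$Z^+\le Z\le Z^{\rm f}\le2^{|S|}Z,\qquad |S|=O(L^{d-1}).$$

At $c=2$, only the pairings $12|34$ and $14|23$ occur. Every strand can therefore be directed along $\omega_0$, and the spin is constant on it. The slab splits into closed loops and $|S|$ open **arcs**.

Both boundary conditions give the pairings weight proportional to $2^{\#\text{closed loops}}$, and $Z^{\rm f}(2)=2^{|S|}Z^+(2)$. They differ only in that the arcs have independent fair spins in one ensemble and spin $+1$ in the other.

Call a vertex a **contact** if two distinct arcs meet there. Let $A^+$ and $A^{\rm f}$ be the expected numbers of aligned vertices in the two ensembles at $c=2$. A contact is aligned with probability $1$ in the first ensemble and $\frac12$ in the second. Every other vertex has the same probability in both. Therefore

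$$A^+-A^{\rm f}=\tfrac12\,\mathbb E[\#\text{contacts}].$$

For either boundary condition, Jensen's inequality gives

$$\ln Z^\bullet(c)\ge\ln Z^\bullet(2)+A^\bullet\ln(c/2).$$

Use $Z^+$ for $c>2$ and $Z^{\rm f}$ for $c<2$. We obtain $a_+\ge\limsup A^+/N$ and $a_-\le\liminf A^{\rm f}/N$. Hence

$$a_+-a_-\ge\limsup_{L\to\infty}\frac{\mathbb E[\#\text{contacts}]}{2N}. \tag{4}$$

It remains to find a positive density of contacts. Because of the net flux, at least $\varphi L^{d-1}$ distinct arcs run from the bottom of the slab to the top.

Take cross-sections at unit spacing, omitting those within a fixed distance of the cut. Divide each into at most $(L/R)^{d-1}$ patches of side at most $2R$, where $R$ is a fixed integer with $R^{d-1}\ge2/\varphi$.

In each section, choose one crossing edge for each of these arcs. At most $\varphi L^{d-1}/2$ of the chosen edges are alone in their patch, and each patch meets a bounded number of edges. Consequently, in every configuration, at least $\kappa N$ patches meet two distinct arcs, for some constant $\kappa>0$.

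For such a patch, the two arcs are joined by a path of bounded length. Take a shortest subpath that joins two distinct arcs. Its edges lie on closed loops, so splicing along it creates a contact near the patch.

Splicing uses a bounded number of switches in a bounded region, and each switch halves the weight. Each outcome has a bounded number of preimages. Thus, for a constant $C$,

$$\mathbb P(\text{the patch meets two distinct arcs})\le C\,\mathbb P(\text{there is a contact near the patch}).$$

Each vertex is near a bounded number of patches. Summing over patches shows that the right side of (4) is positive. ∎

As a check, every edge of the KDP ground state advances along the polar axis. Every vertex is then a contact, and (4) gives a latent heat of at least $\epsilon/2$. This is Lieb's exact value on the square lattice [3].

## 11. Scope for future work

For non-polar ground states we have proved that a transition exists and that order is impossible above $T_0$, but we have not located the transition. The square F model attains the bound, while the lattices of Section 9.1 do not. It would be interesting to decide whether the antiferroelectric states of cubic and hexagonal ice attain it.

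Our statements about order concern periodic boundaries in zero field. The response to a weak electric field just above $T_0$, where a Curie–Weiss law is expected in the polar case, remains to be determined.

## References

[1] T. Bhore, S. Chaini, S. Bachoti, V. Khade and V. Patil, *Thermodynamic Properties of Ice: A Monte Carlo Study*, arXiv:2010.04964.

[2] F. Rys, Helv. Phys. Acta **36** (1963), 537.

[3] E. H. Lieb, Phys. Rev. Lett. **18** (1967), 1046; **19** (1967), 108.

[4] J. C. Slater, J. Chem. Phys. **9** (1941), 16.

[5] A. Glazman and R. Peled, arXiv:1909.03436; H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, arXiv:2012.13750.

[6] K. Ryan, *The spin-1/2 Heisenberg XXZ chain and the Lorentz mirror model with loop weight 2*, arXiv:2608.21306.

[7] J. F. Nagle, *Proof of the first order phase transition in the Slater KDP model*, Commun. Math. Phys. **13** (1969), 62.

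[8] L. D. C. Jaubert, J. T. Chalker, P. C. W. Holdsworth and R. Moessner, *Spin ice under pressure: symmetry enhancement and infinite order multicriticality*, arXiv:1003.4896.

[9] J.-Y. Cai, T. Liu and P. Lu, *Approximability of the six-vertex model*, arXiv:1712.05880.

[10] H. G. Evertz, G. Lana and M. Marcu, *Cluster algorithm for vertex models*, Phys. Rev. Lett. **70** (1993), 875.

[11] K. Shtengel and L. Chayes, *Vertex models and random labyrinths: phase diagrams for ice-type vertex models*, arXiv:cond-mat/0402615.

[12] T. Asano, J. Phys. Soc. Japan **29** (1970), 350; O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25** (1972), 190; Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32** (2004), 88; D. G. Wagner, arXiv:0803.1659.

[13] R. M. Burton and M. Keane, Commun. Math. Phys. **121** (1989), 501; A. Gandolfi, M. Keane and C. M. Newman, Probab. Theory Relat. Fields **92** (1992), 511; R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016, Chapter 7.
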